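\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools,esint}
\usepackage{titlesec}
\usepackage{hyperref}
\titlelabel{\thetitle.\quad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\n}{\hat{n}}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
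\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Local scaling laws for stationary solutions to the 3D Navier-Stokes equations without conditions on the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the local $4/3$ and $4/5$ laws for statistically stationary solutions of the Navier-Stokes equations in an arbitrary domain, assuming only that the velocity is precompact in $L^3$, on average, near the region of observation. This removes the hypothesis on the pressure from a theorem of Papathanasiou and localizes the hypothesis on the velocity. The laws follow from an unconditional estimate, valid at every viscosity, whose leading term is quadratic in the velocity increments. The estimate also characterizes the lower end of the inertial range and allows weights that reach a no-slip wall and vanish there. Two examples show that precompactness cannot be dropped. In particular, weak anomalous dissipation does not imply the local laws, even on the torus with a fixed smooth Ornstein-Uhlenbeck force.
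\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Statement of the main results}

We study statistically stationary solutions of
\begin{equation}\tag{NSE}\label{NSE}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \Div u=0,
\end{equation}
in an open set $D\subset\R^3$. Flows on $\T^3=(\R/2\pi\mathbb Z)^3$ are included by periodic extension and a partition of unity. The notion of solution is given in Definition \ref{def:sol}; it involves no boundary condition and no pressure. It covers the stationary martingale solutions considered by Papathanasiou \cite{Pap}. There $D$ is bounded, $u=0$ on $\partial D$, and $f=Z_t$ is the Ornstein-Uhlenbeck process
\begin{equation}\tag{OU}\label{OU}
dZ_t=-LZ_t\,dt+\sum_k\sigma_ke_k\,d\beta_k,\qquad \sum_k|\sigma_k|^2<\infty.
\end{equation}
The $e_k$ are orthonormal eigenfunctions of the Stokes operator $A$, the $\beta_k$ are independent Brownian motions, and $\langle Lv,v\rangle$ is comparable to $\langle Av,v\rangle$.

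We write $\delta_hu(x)=u(x+h)-u(x)$, and $B_\ell$ for the ball of radius $\ell$ about the origin.

\begin{definition}
For a weight $\psi\in C_c^\infty(D)$ and small $\ell>0$, the local third order structure functions are
\[
S_0(\ell)=\E\fint_{S^2}\int\psi\,|\delta_{\ell\n}u|^2\,\delta_{\ell\n}u\cdot\n\,dx\,dS(\n),\qquad
S_\parallel(\ell)=\E\fint_{S^2}\int\psi\,(\delta_{\ell\n}u\cdot\n)^3\,dx\,dS(\n).
\]
We pair them with the constants $c_0=4/3$, $c_\parallel=4/5$ and with the second order quantities
\[
V_0(\ell)=\E\fint_{S^2}\int\psi\,|\delta_{\ell\n}u|^2\,dx\,dS(\n),\qquad
V_\parallel(\ell)=\E\fint_{B_\ell}\int\psi\,|\delta_hu|^2\,dx\,dh.
\]
The symbol $\bullet$ stands for either $0$ or $\parallel$.
\end{definition}

Put $\|g\|_{q,O}=(\E\int_O|g|^q\,dx)^{1/q}$. For an open set $O\Subset D$ and $q\in\{2,3\}$, let
\[
M_q=\|u\|_{q,O},\qquad \omega_q=\omega_q(\ell;O)=\sup_{|h|\le\ell}\|\delta_hu\|_{q,O\cap(O-h)}.
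\]
The corresponding quantities for $f$, with exponent $3/2$, are denoted by $M_f$ and $\omega_f$. Our first result requires no assumption on the solution.

\begin{thm}\label{thm:est}
Let $(u,f)$ be a stationary solution with viscosity $\nu\ge0$. There is a distribution $\cE$ on $D$ with the following property. Suppose that $O\Subset D$, $0<\ell\le r$ and
\begin{equation}\label{eq:psi}
\supp\psi+\overline B_{2\ell}\subset O,\qquad |\nabla^k\psi|\le r^{-k}\quad(0\le k\le3).
\end{equation}
Set $\Theta_q=\omega_q+\frac\ell rM_q$. Then $|V_\bullet'(\ell)|\le C\omega_2^2/\ell$, and
\begin{equation}\label{eq:est}
\left|\frac{S_\bullet(\ell)}\ell+c_\bullet\,\cE(\psi)-\frac{2\nu V_\bullet'(\ell)}\ell\right|\le CR(\ell),
\end{equation}
where $C$ is an absolute constant and
\[
R(\ell)=\frac{M_3}r\,\Theta_3^2+\frac{\nu M_2}{r^2}\,\Theta_2+\omega_3\,\omega_f+\frac\ell r\,M_3M_f.
\]
\end{thm}

The distribution $\cE$ is the mean total dissipation, in each of the usual senses.

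\begin{prop}\label{prop:E}
(a) If $\|\nabla u\|_{2,O}<\infty$ for all $O\Subset D$, then $\cE(\psi)=\nu\E\int\psi|\nabla u|^2dx+\cD(\psi)$, where
\[
\cD(\psi)=\lim_{s\to0}\frac14\,\E\iint\psi(x)\,\nabla\phi_s(h)\cdot\delta_hu\,|\delta_hu|^2\,dx\,dh
\]
is the mean Duchon-Robert defect. Here $\phi_s=s^{-3}\phi(\cdot/s)$ is a radially nonincreasing mollifier.

(b) If \eqref{NSE} holds in a neighborhood $O$ of $\supp\psi$ with a pressure satisfying $\|p\|_{3/2,O}<\infty$, then\footnote{If $p$ is not jointly stationary with $u$, expressions containing $p$ are also averaged over a unit time interval.}
\[
\cE(\psi)=\frac12\E\int(|u|^2+2p)\,u\cdot\nabla\psi\,dx+\E\int\psi\,u\cdot f\,dx+\frac\nu2\E\int|u|^2\Delta\psi\,dx.
\]
\end{prop}

We now consider a family $(u^\nu,f^\nu)_{\nu>0}$ of stationary solutions, usually omitting the index $\nu$.

\begin{assumption}\label{a1}
For every $O\Subset D$,
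\[
\limsup_{\nu\to0}\,(M_3+M_f)<\infty\qquad\text{and}\qquad\lim_{\ell\to0}\limsup_{\nu\to0}\omega_3(\ell;O)=0.
\]
\end{assumption}

The bound on $M_f$ is automatic for \eqref{OU}. Since $D$ may be replaced by any open subset, the assumption is needed only in a neighborhood of $\supp\psi$.

\begin{thm}\label{thm:laws}
Let Assumption \ref{a1} hold and let $\ell_\nu\to0$ be positive.

(a) Suppose that
\begin{equation}\label{eq:cond}
\lim_{\nu\to0}\frac{\nu\,\omega_2(\ell_\nu;O)^2}{\ell_\nu^2}=0\qquad\text{for every }O\Subset D.
\end{equation}
Then, for every $\psi\in C_c^\infty(D)$ and $\bullet\in\{0,\parallel\}$,
\begin{equation}\label{eq:law}
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\in[\ell_\nu,\ell_I]}\left|\frac{S_\bullet(\ell)}\ell+c_\bullet\,\cE(\psi)\right|=0.
\end{equation}
Condition \eqref{eq:cond} is unchanged when $\ell_\nu$ is multiplied by a constant. It always holds for $\ell_\nu=\sqrt\nu$, and for some $\ell_\nu=o(\sqrt\nu)$.

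(b) Conversely, suppose that $\limsup_{\nu\to0}\nu\|\nabla u\|_{2,O}^2<\infty$ for all $O\Subset D$. If one of the two laws \eqref{eq:law} holds for every $\psi$ and for every constant multiple of $\ell_\nu$, then \eqref{eq:cond} holds.
\end{thm}

We call \eqref{eq:law} the \emph{local $4/3$ law} when $\bullet=0$ and the \emph{local $4/5$ law} when $\bullet={\parallel}$. If the pressure term is defined for each fixed $\nu$, as in Proposition \ref{prop:E}(b), the laws read
\begin{equation}\label{eq:fluxlaw}
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\in[\ell_\nu,\ell_I]}\left|\frac{S_\bullet(\ell)}\ell+\frac{c_\bullet}2\E\int(|u|^2+2p)u\cdot\nabla\psi\,dx+c_\bullet\E\int\psi\,u\cdot f\,dx\right|=0.
\end{equation}
This is the conclusion of \cite[Theorem 1.1]{Pap}, now obtained with no uniform information on $p^\nu$. By Proposition \ref{prop:E}(a), one may replace $\cE(\psi)$ in \eqref{eq:law} by $\nu\E\int\psi|\nabla u|^2dx$ if and only if $\cD(\psi)\to0$ as $\nu\to0$. This contains \cite[Theorem 1.2]{Pap}, whose hypothesis of local energy equality says that $\cD(\psi)=0$.

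When the assumption on the velocity is made on all of $D$, as in \cite{Pap}, the weight need not stay away from the wall. Write $d(x)=\operatorname{dist}(x,\partial D)$.

\begin{thm}\label{thm:wall}
Let $D$ be a bounded Lipschitz domain. Let $u^\nu$ take values in $H_0^1(D)$ and extend it by zero. Suppose that
\[
\limsup_{\nu\to0}\big(\|u\|_{3,D}+\|f\|_{3/2,D}+\nu\|\nabla u\|_{2,D}^2\big)<\infty,\qquad
\lim_{\ell\to0}\limsup_{\nu\to0}\sup_{|h|\le\ell}\|\delta_hu\|_{3,D}=0.
\]
Then \eqref{eq:law} holds with $\ell_\nu=\sqrt\nu$, uniformly over all $\psi\in C^\infty(D)$ with $|\nabla^k\psi|\le d^{1-k}$ for $0\le k\le3$. In particular, it holds for every $\psi\in C^\infty(\overline D)$ that vanishes on $\partial D$.
\end{thm}

For these weights $\cE(\psi)$ is defined by an absolutely convergent sum over dyadic layers, given in Section \ref{sec:range}. It equals $\nu\E\int\psi|\nabla u|^2dx$ when $\cD=0$. The bound on $\nu\|\nabla u\|_{2,D}^2$ follows from the other two for solutions satisfying the mean energy inequality.

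For white-in-time forcing on $\T^3$, the laws with $\psi\equiv1$ were proved in \cite{BCPW} under the sole hypothesis of \emph{weak anomalous dissipation},
\begin{equation}\tag{WAD}\label{WAD}
\lim_{\nu\to0}\nu\,\E\|u^\nu\|_{L^2}^2=0.
\end{equation}
One would like \eqref{WAD}, or at least a uniform bound on the velocity, to replace Assumption \ref{a1}. Our last two theorems show that neither can.

\begin{thm}\label{thm:bdd}
Let $D$ be a nonempty open set. There are $\psi\in C_c^\infty(D)$ and $C>0$ such that, for each $\ep\in(0,1]$, one can find smooth stationary solutions $(u^\nu,p^\nu,f^\nu)_{0<\nu<1}$, supported in a fixed compact subset of $D$, with these properties:
\begin{itemize}
\item[(i)] $|u^\nu|\le C$ and $|\delta_hu^\nu|\le C(\ep+|h|)$;
\item[(ii)] $p^\nu\to0$ and $\nu|\nabla u^\nu|^2\to0$ uniformly, so that $\cE(\psi)\to0$;
\item[(iii)] $f^\nu$ is bounded in $C^1_x$ and converges uniformly;
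\item[(iv)] $\lim_{\ell\to0}\lim_{\nu\to0}S_\bullet(\ell)/\ell=c_\bullet\,\ep^2$.
\end{itemize}
Thus both local laws fail, and the power $2$ of $\Theta_3$ in $R(\ell)$ cannot be increased.
\end{thm}

\begin{thm}\label{thm:wad}
On $\T^3$ there is a force of the form \eqref{OU}, independent of $\nu$ and supported on finitely many Fourier modes, with the following property. For small $\nu$ it drives stationary martingale solutions $u^\nu$ that are smooth in space, have zero pressure, satisfy local energy equality, and obey
\[
\E\|u^\nu\|_{L^2}^2\le C\nu^{-6/7},\qquad \nu\,\E\|\nabla u^\nu\|_{L^2}^2\ge c>0.
\]
In particular \eqref{WAD} holds. Nevertheless, for $\psi=\cos2x_1$ and all sufficiently small $\ell>0$,
\[
\limsup_{\nu\to0}\left(\frac{S_\bullet(\ell)}\ell+c_\bullet\,\cE(\psi)\right)\le-c.
\]
Hence \eqref{eq:law} and \eqref{eq:fluxlaw} fail for every choice of $\ell_\nu\to0$.
\end{thm}

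\subsection{Discussion and context}

The following notion of solution is used throughout.

\begin{definition}\label{def:sol}
A \emph{stationary solution} is a measurable random pair $(u,f)$ whose law is invariant under time shifts and which has the following properties. First, $\Div u=0$ and $\|u\|_{3,O}+\|f\|_{3/2,O}<\infty$ for all $O\Subset D$. Second, almost surely,
\[
\langle u(t)-u(0),v\rangle=\int_0^t\big(\langle u\otimes u,\nabla v\rangle+\nu\langle u,\Delta v\rangle+\langle f,v\rangle\big)\,ds
\]
for all $t\ge0$ and all divergence free $v\in C_c^\infty(D;\R^3)$.
\end{definition}

The $4/5$ law is due to Kolmogorov \cite{K41}. Local forms of the two laws for a single weak solution were found by Duchon and Robert \cite{DR} and Eyink \cite{Ey}, and Novack \cite{Nov} showed that the spherical averages in those works always converge. For the inviscid limit on the torus, see \cite{BCPW,Dud,HPZZ,Nov,Dr1,Dr2}. Among these, Dudley \cite{Dud} gives necessary and sufficient conditions for the spatially averaged laws. The role of the second order structure function in fixing the dissipative scale, which underlies \eqref{eq:cond}, appears under Besov bounds in \cite{Nov,DDII}. De Rosa, Drivas, Inversi and Isett \cite{DDII} also derive a local energy identity whose remainder is quadratic in the increments. They work on the torus and note that their argument for the regularity of the Euler dissipation extends to open sets.

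On the torus the pressure is controlled by the velocity through the Calder\'on-Zygmund inequality. With no-slip walls no such estimate is known uniformly in $\nu$. For this reason \cite{Pap}, the closest earlier work, assumes that $p^\nu$ is bounded and equicontinuous in $L^{3/2}(D)$ on average. Uniform pressure bounds are also assumed in the Onsager-type results of \cite{BTW,DN}.

We avoid the pressure by deriving the K\'arm\'an-Howarth-Monin (KHM) relation from a two-point correlation of the \emph{vorticity}. The kernel is the Newtonian potential of a difference of two radial mollifiers. It has compact support, so the relation sees only a neighborhood of $\supp\psi$ of width $\ell$. The idea of eliminating the pressure from local energy estimates through the vorticity is due to Chamorro, Lemari\'e-Rieusset and Mayoufi \cite{CLM}, who use a localized Biot-Savart law. Barker, Lopes Filho and Nussenzveig Lopes \cite{BLN} recently applied that device to local energy balance in the inviscid limit. The algebra in Lemma \ref{lem:alg} is that of \cite{DR} and of Hill \cite{Hill}, and Lemma \ref{lem:kin} localizes the classical relation between $S_0$ and $S_\parallel$.

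\begin{remark}
Suppose that $M_3,M_f\le C$ and $\omega_3,\omega_f\le C\ell^\sigma$ with $0<\sigma\le1/2$. For a fixed weight, Theorem \ref{thm:est} gives
\[
|S_\bullet(\ell)/\ell+c_\bullet\cE(\psi)|\le C(\ell^{2\sigma}+\nu\ell^{2\sigma-2}).
\]
For $\sigma=1/3$ these are the finite Reynolds number corrections $\ell^{2/3}$ and $\nu\ell^{-4/3}$ predicted by matched asymptotics \cite{Lun}.
\end{remark}

It is observed in \cite{Pap} that the local KHM relation contains terms which the method of \cite{BCPW} cannot handle using \eqref{WAD} alone. Theorem \ref{thm:wad} shows that the obstruction is real. In both of our examples, energy passes to small scales in one place and is carried to another while it is stored there. The first example uses oscillations of the kind studied by DiPerna and Majda \cite{DM}. The second uses the classical embedding of a passive scalar as the third component of the velocity, as in \cite{BD}, and a probabilistic treatment of enhanced dissipation in the spirit of \cite{CZD}.

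Some limitations should be stated. We do not verify Assumption \ref{a1} for turbulent flows, nor do we prove local energy equality. Theorem \ref{thm:wall} does not cover weights that are nonzero on the wall. The force in Theorem \ref{thm:bdd} depends on $\nu$, although it converges. The solutions in Theorem \ref{thm:wad} are periodic and have the small nonzero mean $(\nu^{1/4},0,0)$; we have no such example with no-slip walls.

\section{Preliminary results}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:45} we fix $O,\ell,r,\psi$ as in \eqref{eq:psi} and put $K=\supp\psi$. All constants are absolute. Repeated indices are summed, $\iint$ denotes integration in $x$ and $h$, and we abbreviate $u'=u(x+h)$ and $\delta u=\delta_hu$. We let $\cM_\ell$ be the set of smooth, radial, radially nonincreasing functions of integral one supported in $\overline B_\ell$. For $\phi\in\cM_\ell$,
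\begin{equation}\label{eq:three}
\int|h||\nabla\phi|\,dh=-\int h\cdot\nabla\phi\,dh=3.
\end{equation}
By continuity of translations, $S_\bullet$ is continuous and $R(\ell)\to0$ as $\ell\to0$, for a fixed solution. The function $R$ is nondecreasing.

We first localize at scale $\ell$. Let $\{x_j\}$ be a maximal $\ell/2$-separated subset of $K$. The balls $B^j=x_j+B_{2\ell}$ lie in $O$ and have bounded overlap. Put
\[
v_j=\Big(u-\fint_{B^j}u\Big)\mathbf 1_{B^j}.
\]

\begin{lemma}\label{lem:cover}
For $q\in\{2,3\}$ we have $\sum_j\E\|v_j\|_{L^q}^q\le C\omega_q^q$. Moreover, $V_\bullet$ is $C^1$ on $(0,5\ell/4)$ and $|V_\bullet'(\ell)|\le C\omega_2^2/\ell$.
\end{lemma}

\begin{proof}
Apply Jensen's inequality and split each increment inside the convex set $B^j$ into four equal steps. This gives
\[
\|v_j\|_{L^q}^q\le C\fint_{B_{4\ell}}\int_{B^j\cap(B^j-h)}|\delta_hu|^q\,dx\,dh\le C\fint_{B_\ell}\int_{B^j\cap(B^j-h)}|\delta_hu|^q\,dx\,dh.
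\]
Summing over $j$ and taking expectations proves the first claim.

By a partition of unity, write $\psi=\sum_j\psi_j$ with $\supp\psi_j\subset x_j+B_{3\ell/4}$, $|\psi_j|\le1$ and $|\nabla\psi_j|\le C/\ell$. Let $\mathsf m_s$ be the operator of averaging over spheres of radius $s$. For $s<5\ell/4$,
\[
V_0(s)=\sum_j\E\int\Big((\psi_j+\mathsf m_s\psi_j)|v_j|^2-2\psi_j\,v_j\cdot\mathsf m_sv_j\Big)dx.
\]
We have $|\partial_s\mathsf m_s\psi_j|\le C/\ell$. The symbol of $\mathsf m_s$ is $\sin(s|\xi|)/(s|\xi|)$, and its $s$-derivative is continuous and bounded by $2/s$. Plancherel's theorem and dominated convergence give the claim for $V_0$. Finally, $V_\parallel'(\ell)=3(V_0(\ell)-V_\parallel(\ell))/\ell$ and $|V_\bullet(\ell)|\le\omega_2^2$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $\eta=\phi_1-\phi_2$ with $\phi_1,\phi_2\in\cM_\ell$, and let $G=(4\pi|h|)^{-1}*\eta$, so that $-\Delta G=\eta$. Then $G$ is smooth, radial and supported in $\overline B_\ell$, and $\|\nabla G\|_{L^1}\le\ell$. Furthermore,
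\begin{gather}
\|\nabla G*u\|_{q,K}\le\ell\,\omega_q,\qquad\|\nabla^2G*u\|_{2,K}\le C\omega_2,\label{eq:G1}\\
\Big\|\int\partial_i\partial_kG(h)\,\delta_hu\otimes\delta_hu\,dh\Big\|_{3/2,K}\le C\omega_3^2.\label{eq:G2}
\end{gather}
\end{lemma}

\begin{proof}
We have $-4\pi s^2G'(s)=\int_{B_s}\eta$. This lies in $[-1,1]$ and vanishes for $s\ge\ell$, which proves the statements about $G$. Since $\int\nabla G=0$, the first bound in \eqref{eq:G1} follows from Minkowski's inequality.

The operator $Pg=\partial_i\partial_kG*g$ is the composition of two Riesz transforms with convolution by $\eta$, and $\|\eta\|_{L^1}\le2$. It is therefore bounded on $L^{3/2}$, $L^2$ and $L^3$, with absolute constants. On $x_j+B_\ell$ we have $Pu=Pv_j$ and
\[
\int\partial_i\partial_kG\,\delta u\otimes\delta u\,dh=P(v_j\otimes v_j)-v_j\otimes Pv_j-Pv_j\otimes v_j,
\]
with no sum over $j$. The right side has $L^{3/2}$ norm at most $C\|v_j\|_{L^3}^2$. The balls $x_j+B_\ell$ cover $K$, so Lemma \ref{lem:cover} gives the remaining bounds.
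\end{proof}

Let $\kappa$ be a smooth radial function supported in $\overline B_\ell$, and let $g$ be a vector valued distribution. Define
\begin{align*}
\Lambda[\kappa]&=\frac14\E\iint\psi\,\nabla\kappa\cdot\delta u\,|\delta u|^2+\frac\nu2\E\iint\psi\,\Delta\kappa\,|\delta u|^2,\\
\cA_\kappa(g)&=\E\big\langle g,\ \psi\,(\kappa*u)+\kappa*(\psi u)\big\rangle,\\
Y_\kappa&=\E\iint(\delta_h\nabla\psi\cdot\nabla\kappa)\,(u\cdot\delta u).
\end{align*}
We write $N=\Div(u\otimes u)$. Several identities below use only $\Div u=0$, and both of their sides are continuous in $u$ for the norm $\|\cdot\|_{3,O}$. By mollification, it is enough to check such identities for smooth $u$, and we do so without further comment.

\begin{lemma}\label{lem:alg}
With $m=\int\kappa$,
\begin{equation}\label{eq:alg}
\begin{split}
\cA_\kappa(-N+\nu\Delta u)={}&-2\Lambda[\kappa]-\frac12\E\iint\kappa\,(u\cdot\nabla\psi)|\delta u|^2+\frac12\E\int|u|^2\,u\cdot\nabla(\kappa*\psi+m\psi)\\
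&+\nu\,\E\int\Delta\psi\;u\cdot(\kappa*u)+\nu Y_\kappa.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Expanding the increments gives
\begin{equation}\label{eq:Aincr}
\cA_\kappa(g)=-\E\iint\psi\,\kappa\,\delta u\cdot\delta g+\E\int(\kappa*\psi+m\psi)\,u\cdot g.
\end{equation}
Since $\delta N=(\delta u\cdot\nabla_h)\delta u+(u\cdot\nabla_x)\delta u$, we have
\[
2\,\delta u\cdot\delta N=\Div_h(\delta u\,|\delta u|^2)+\Div_x(u\,|\delta u|^2).
\]
Insert this in \eqref{eq:Aincr} with $g=-N$ and integrate by parts. This produces the cubic terms of \eqref{eq:alg}.

For the viscous terms, integration by parts gives
\[
\cA_\kappa(\Delta u)=2\E\int\psi\,u\cdot(\Delta\kappa*u)+\E\int\Delta\psi\,u\cdot(\kappa*u)+X_\kappa,\qquad X_\kappa=2\E\int u\cdot(\nabla\psi\cdot\nabla)(\kappa*u).
\]
The first term equals $-\E\iint\psi\Delta\kappa|\delta u|^2+\E\int(\kappa*\Delta\psi)|u|^2$. Next, $X_\kappa=-2\E\iint(\nabla\psi\cdot\nabla\kappa)\,u\cdot u'$. Symmetrizing under $(x,h)\mapsto(x+h,-h)$, we find
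\begin{equation}\label{eq:X}
X_\kappa=\E\iint(\delta_h\nabla\psi\cdot\nabla\kappa)\,u\cdot u'=Y_\kappa-\E\int(\kappa*\Delta\psi)|u|^2.
\end{equation}
Adding these expressions completes the proof.
\end{proof}

The next lemma is the only place where the proof of Theorem \ref{thm:est} uses the equation.

\begin{lemma}[KHM relation without pressure]\label{lem:KHM}
Let $\eta,G$ be as in Lemma \ref{lem:G}. Put $\cT g=\curl(G*g)$ and
\[
\cB(g)=\E\langle g,\nabla\psi\times\cT u\rangle+\E\int u\cdot(\nabla\psi\times\cT g)-\E\int(u\cdot\nabla\psi)\,G*\Div g.
\]
Then $\cA_\eta(g)+\cB(g)=0$ for $g=-N+\nu\Delta u+f$.
\end{lemma}

\begin{proof}
Consider the quadratic form
\[
Q(u)=\langle\curl u,\ \psi\,G*\curl u\rangle.
\]
Its kernel $\psi(x)G(x-y)$ belongs to $C_c^\infty(O\times O)$. Definition \ref{def:sol} gives $\partial_t\curl u=\curl g$. Thus, for $\chi\in C_c^\infty(D)$, the path $t\mapsto\chi\curl u(t)$ is absolutely continuous in a Sobolev space of sufficiently negative order, and the chain rule yields
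\[
\frac d{dt}Q(u)=\langle g,\curl(\psi\,\cT u)\rangle+\langle u,\curl(\psi\,\cT g)\rangle.
\]
Both $Q(u)$ and this derivative have finite expectation. By stationarity, the derivative has expectation zero. It remains to insert
\[
\curl(\psi\,\cT g)=\psi\,\eta*g+\psi\,\nabla(G*\Div g)+\nabla\psi\times\cT g
\]
and the same formula for $u$, and to integrate the gradient term by parts.
\end{proof}

\section{Proof of the Local 4/3 Law}\label{sec:43}

In this section we prove \eqref{eq:est} for $S_0$ and identify $\cE$. The main step is to show that $\Lambda[\phi]$ depends only weakly on $\phi\in\cM_\ell$.

\begin{proof}[Proof of Theorem \ref{thm:est} for $\bullet=0$]
We claim that
\begin{equation}\label{eq:cauchy}
|\Lambda[\phi_1]-\Lambda[\phi_2]|\le CR(\ell)\qquad\text{for all }\phi_1,\phi_2\in\cM_\ell.
\end{equation}
Let $\eta=\phi_1-\phi_2$. By Lemmas \ref{lem:alg} and \ref{lem:KHM}, $2\Lambda[\eta]$ is the sum of the last four terms of \eqref{eq:alg}, with $\kappa=\eta$ and $m=0$, and of
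\[
\cA_\eta(f)+\cB(f)-\cB(N)+\nu\cB(\Delta u).
\]
We estimate these in turn. Since $\eta$ is even and has integral zero, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\eta*\psi|\le C\ell/r,\qquad|\eta*\nabla\psi|\le C\ell^2/r^3,\qquad|\eta*\Delta\psi|\le C\ell/r^3.
\end{equation}

\emph{The terms from \eqref{eq:alg}.} The two cubic terms are bounded by $Cr^{-1}M_3\omega_3^2$ and $C\ell^2r^{-3}M_3^3$. We have $\|\eta*u\|_{2,K}\le2\omega_2$, and \eqref{eq:three} gives $|Y_\eta|\le Cr^{-2}M_2\omega_2$. Hence the two viscous terms are bounded by $C\nu r^{-2}M_2\omega_2$.

\emph{The force.} By \eqref{eq:Aincr}, \eqref{eq:taylor} and $\|\nabla G\|_{L^1}\le\ell$,
\[
|\cA_\eta(f)|+|\cB(f)|\le C\omega_3\omega_f+C\frac\ell rM_3M_f.
\]

\emph{The term $\cB(N)$.} For each $j$ we have $\int\partial_j\partial_kG\,u_k'\,dh=0$, by incompressibility, and also $\int\nabla^2G\,dh=0$. Therefore
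\[
G*\Div N=\int\partial_j\partial_kG\,\delta u_j\,\delta u_k\,dh=:\pi,\qquad
\cT N-(u\cdot\nabla)\cT u=\int\delta u_k\,(\nabla\partial_kG\times\delta u)\,dh=:\mathcal C.
\]
The integral of $u\cdot\nabla[u\cdot(\nabla\psi\times\cT u)]$ vanishes. Expanding it by the product rule, we obtain
\[
\cB(N)=-\E\int u\cdot\big((u\cdot\nabla)\nabla\psi\times\cT u\big)+\E\int u\cdot(\nabla\psi\times\mathcal C)-\E\int(u\cdot\nabla\psi)\,\pi.
\]
By \eqref{eq:G1} and \eqref{eq:G2},
\[
|\cB(N)|\le Cr^{-2}M_3^2\,\ell\,\omega_3+Cr^{-1}M_3\omega_3^2\le Cr^{-1}M_3\Theta_3^2.
\]

\emph{The term $\cB(\Delta u)$.} Put $w=\eta*u$, so that $\cT\Delta u=\Delta\cT u=-\curl w$. Then
\[
\cB(\Delta u)=\E\int u\cdot\big(\nabla\Delta\psi\times\cT u+2\,\partial_k\nabla\psi\times\partial_k\cT u\big)-2\E\int u\cdot(\nabla\psi\times\curl w).
\]
Since $(\nabla\psi\times\curl w)_i=\partial_j\psi\,(\partial_iw_j-\partial_jw_i)$, the last term equals $2\E\int\nabla^2\psi:(u\otimes w)+X_\eta$. Now \eqref{eq:G1}, \eqref{eq:X} and \eqref{eq:taylor} give $|\cB(\Delta u)|\le Cr^{-2}M_2\Theta_2$. This proves \eqref{eq:cauchy}.

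The sets $\cM_s$ shrink as $s$ decreases, and $R(s)\to0$. Hence $\Lambda[\phi]$ has a limit as $s\to0$ with $\phi\in\cM_s$. We define $\cE(\psi)$ to be this limit. It satisfies
\begin{equation}\label{eq:LE}
|\Lambda[\phi]-\cE(\psi)|\le CR(\ell)\qquad(\phi\in\cM_\ell).
\end{equation}
The limit is linear in $\psi$ and does not depend on $O$ or $r$. By \eqref{eq:LE} with a fixed $\phi$, it is locally bounded by the $C^3$ norm of $\psi$, so $\cE$ is a distribution.

In polar coordinates,
\[
\Lambda[\phi]=\pi\int_0^\ell s^2\phi'(s)\big(S_0(s)-2\nu V_0'(s)\big)\,ds,
\]
where $\pi$ is now the usual constant. Let $\phi$ tend to $|B_\ell|^{-1}\mathbf 1_{B_\ell}$, with $\phi'$ concentrating at $s=\ell$. Since $S_0$ and $V_0'$ are continuous,
\begin{equation}\label{eq:ball}
\Lambda[\phi]\longrightarrow-\frac3{4\ell}\big(S_0(\ell)-2\nu V_0'(\ell)\big).
\end{equation}
Together with \eqref{eq:LE}, this is \eqref{eq:est}. The bound on $V_\bullet'$ was proved in Lemma \ref{lem:cover}.
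\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
(a) As $s\to0$, we have $s^{-1}\delta_{sh}u\to h\cdot\nabla u$ in the norm $\|\cdot\|_{2,K}$, uniformly for bounded $h$. Also $\int h_ih_j\Delta\phi\,dh=2\delta_{ij}$. Hence the viscous part of $\Lambda[\phi_s]$ tends to $\nu\E\int\psi|\nabla u|^2$. The cubic part therefore converges too, and its limit is $\cD(\psi)$.

(b) Apply the chain rule and stationarity to $\int\psi\,u\cdot(\phi*u)$, as in Lemma \ref{lem:KHM}. This gives $\cA_\phi(-N+\nu\Delta u+f-\nabla p)=0$. By Lemma \ref{lem:alg},
\begin{equation}\label{eq:withp}
\begin{split}
2\Lambda[\phi]={}&-\frac12\E\iint\phi\,(u\cdot\nabla\psi)|\delta u|^2+\frac12\E\int|u|^2u\cdot\nabla(\phi*\psi+\psi)+\cA_\phi(f)\\
&+\E\int\nabla\psi\cdot\big(p\,(\phi*u)+(\phi*p)\,u\big)+\nu\E\int\Delta\psi\,u\cdot(\phi*u)+\nu Y_\phi.
\end{split}
\end{equation}
Take $\phi=\phi_s$ and let $s\to0$. The first and last terms on the right vanish, and the others give the stated formula.
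\end{proof}

\section{Proof of the Local 4/5 Law}\label{sec:45}

The longitudinal estimate follows from the previous one and incompressibility, with no further use of the equation.

\begin{lemma}\label{lem:kin}
Let $\Phi(h)=\frac18(\ell^2-|h|^2)_+^2$ and $\varpi=\partial_i\partial_j\Phi*(u_iu_j)$. Then
\begin{equation}\label{eq:kin}
4\pi\Big(3\int_0^\ell s^3S_0(s)\,ds-\ell^4S_\parallel(\ell)\Big)=\E\int(\Phi*\partial_i\partial_j\partial_k\psi)\,u_iu_ju_k-3\E\int(u\cdot\nabla\psi)\,\varpi.
\end{equation}
The right side is at most $C\ell^5r^{-1}M_3\Theta_3^2$ in absolute value.
\end{lemma}

\begin{proof}
The third derivatives of $\Phi$ are the measures
\[
\Phi_{ijk}=(\delta_{ij}h_k+\delta_{jk}h_i+\delta_{ik}h_j)\mathbf 1_{B_\ell}\,dh-\ell^2\,\n_i\n_j\n_k\,dS|_{\partial B_\ell}.
\]
So the left side of \eqref{eq:kin} is $\E\int\psi\rho\,dx$, where $\rho=\int\delta u_i\,\delta u_j\,\delta u_k\,\Phi_{ijk}(dh)$. Expand the product. The terms with at most one factor $u'$ integrate to zero, since $\Div u=0$. What remains is
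\[
\rho=-\partial_i\partial_j\partial_k\big(\Phi*(u_iu_ju_k)\big)+3\,u\cdot\nabla\varpi,
\]
and \eqref{eq:kin} follows by integration by parts. In the same way, $\varpi=\int\partial_i\partial_j\Phi\,\delta u_i\,\delta u_j\,dh$. Since $|\nabla^2\Phi|\le C\ell^2\mathbf 1_{B_\ell}$, we get $\|\varpi\|_{3/2,K}\le C\ell^5\omega_3^2$. Together with $\|\Phi\|_{L^1}\le C\ell^7$, this proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est} for $\bullet={\parallel}$]
Multiply \eqref{eq:est} for $S_0$ at scale $s$ by $3s^4/\ell^5$ and integrate over $0<s<\ell$. We have $R(s)\le R(\ell)$, $\frac35c_0=c_\parallel$, and
\[
\frac3{\ell^5}\int_0^\ell s^3V_0'(s)\,ds=\frac3{\ell^2}\big(V_0(\ell)-V_\parallel(\ell)\big)=\frac{V_\parallel'(\ell)}\ell.
\]
By Lemma \ref{lem:kin}, $3\ell^{-5}\int_0^\ell s^3S_0\,ds$ differs from $S_\parallel(\ell)/\ell$ by at most $CR(\ell)$.
\end{proof}

\section{The inertial range and the wall}\label{sec:range}

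We use two elementary properties of the moduli. Splitting an increment into $\lceil\ell/s\rceil$ equal steps gives
\begin{equation}\label{eq:sub}
\frac{\omega_q(\ell;O)}\ell\le2\,\frac{\omega_q(s;O')}s\qquad\text{if }s\le\ell\text{ and }O+B_\ell\subset O'.
\end{equation}
Averaging the identity $\delta_hu(x)=\delta_ku(x)-\delta_{k-h}u(x+h)$ over $k\in B_\ell$ gives
\begin{equation}\label{eq:avg}
\omega_q(\ell;O)^q\le C\fint_{B_{2\ell}}\|\delta_ku\|_{q,O}^q\,dk\qquad\text{if }O+B_{2\ell}\subset D.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:laws}]
Choose $\supp\psi\subset O\Subset O'\Subset D$, and normalize $\psi$ so that \eqref{eq:psi} holds with $r=1$ for small $\ell$. By Assumption \ref{a1}, H\"older's inequality and $\omega_f\le2M_f$,
\begin{equation}\label{eq:R0}
\lim_{\ell_I\to0}\limsup_{\nu\to0}\sup_{\ell\le\ell_I}R(\ell)=0.
\end{equation}

(a) For $\ell_\nu\le\ell\le\ell_I$, Theorem \ref{thm:est} and \eqref{eq:sub} give
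\[
\frac{\nu|V_\bullet'(\ell)|}\ell\le C\,\frac{\nu\,\omega_2(\ell_\nu;O')^2}{\ell_\nu^2}\longrightarrow0.
\]
So \eqref{eq:law} follows from \eqref{eq:est} and \eqref{eq:R0}. By \eqref{eq:sub} and the monotonicity of $\omega_2$, condition \eqref{eq:cond} is insensitive to constant factors in $\ell_\nu$. For $\ell_\nu=a\sqrt\nu$ it says that $\omega_2(a\sqrt\nu;O)\to0$, which follows from Assumption \ref{a1}. A diagonal argument over $a\to0$ and an exhaustion of $D$ produces an admissible $\ell_\nu=o(\sqrt\nu)$.

(b) Fix $a\in(0,1)$. The assumed law, \eqref{eq:est} and \eqref{eq:R0} imply that $\nu V_\bullet'(s)/s\to0$ uniformly for $s\in[a\ell_\nu,\ell_\nu]$. The bound on the dissipation gives $\nu|V_\bullet(s)|\le Cs^2$ for all small $s$. Integrating $V_\bullet'$ from $a\ell_\nu$, we get
\[
\limsup_{\nu\to0}\sup_{s\le\ell_\nu}\frac{\nu|V_\bullet(s)|}{\ell_\nu^2}\le Ca^2.
\]
Here $a$ is arbitrary, and $V_\parallel$ is an average of $V_0$. So in either case $\nu V_\parallel(\ell_\nu)/\ell_\nu^2\to0$. Given $O''\Subset D$, take $\psi\ge\mathbf 1_{O''}$. Then \eqref{eq:avg} gives $\omega_2(\ell_\nu/2;O'')^2\le CV_\parallel(\ell_\nu)$, and \eqref{eq:cond} follows.
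\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Constants may now depend on $D$ and on the assumed bounds, and $\nu$ is small. Put
\[
\bar\omega(\ell)=\sup_{|h|\le2\ell}\|\delta_hu\|_{3,D},\qquad m(s)=\|u\|_{3,D\cap\{d<s\}}^3.
\]
Comparing $u$ with its average over balls of radius $\ep$ gives
\[
m(s)^{1/3}\le\bar\omega(\ep)+C\ep^{-1}|D\cap\{d<s\}|^{1/3}.
\]
Hence $\lim_{s\to0}\limsup_{\nu\to0}m(s)=0$.

Let $r_j=2^{-j}$. Choose a smooth partition of unity $\sum_j\chi_j=1$ on $D$ with $\supp\chi_j\subset\{r_j/2\le d\le2r_j\}$ and $|\nabla^k\chi_j|\le Cr_j^{-k}$. We define
\[
\cE(\psi)=\sum_j\cE(\chi_j\psi).
\]
The sets $O_j=D\cap\{r_j/4<d<4r_j\}$ have bounded overlap. Theorem \ref{thm:est} applies to $\chi_j\psi/(Cr_j)$, with $O=O_j$ and $r=r_j$, at all scales up to $r_j/10$. We add an index $j$ to the corresponding norms. Fix $\ell\in[\sqrt\nu,1]$.

If $r_j\ge10\ell$, then $\nu/r_j\le\ell$ and $\nu/\ell^2\le1$. So the error $|S_\bullet(\ell)/\ell+c_\bullet\cE(\chi_j\psi)|$ for the weight $\chi_j\psi$ is at most
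\[
C\Big(M_{3,j}\,\omega_{3,j}^2+\frac{\ell^2}{r_j^2}M_{3,j}^3+\ell M_{2,j}^2+\omega_{2,j}^2+(\omega_{3,j}+\ell M_{3,j})M_{f,j}\Big).
\]
By \eqref{eq:avg}, $\sum_j\omega_{q,j}^q\le C\bar\omega(\ell)^q$. Use H\"older's inequality in $j$, and split the sum of the second terms at $r_j=\sqrt\ell$. The total error from these layers is at most $C(\bar\omega(\ell)+m(4\sqrt\ell)+\ell)$.

If $r_j<10\ell$, apply Theorem \ref{thm:est} at scale $r_j/10$ and bound the structure function by the $L^3$ norm. This gives
\[
|\cE(\chi_j\psi)|\le C\big(M_{3,j}^3+\nu r_j^{-1}M_{2,j}^2+r_jM_{3,j}M_{f,j}\big).
\]
By Hardy's inequality, $\sum_jr_j^{-2}M_{2,j}^2\le C\|\nabla u\|_{2,D}^2\le C/\nu$. So these terms sum to at most $C(m(40\ell)+\ell)$. In particular, the series defining $\cE(\psi)$ converges absolutely. The sum of the corresponding weights $\chi_j\psi$ is bounded by $20\ell$, so it contributes at most $20\bar\omega(\ell)^3$ to $|S_\bullet(\ell)|/\ell$. Altogether,
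\[
\left|\frac{S_\bullet(\ell)}\ell+c_\bullet\cE(\psi)\right|\le C\big(\bar\omega(\ell)+m(40\sqrt\ell)+\ell\big),
\]
uniformly in $\psi$, and the theorem follows.
\end{proof}

\section{Failure of the local laws without precompactness}

\subsection{Bounded flows in an arbitrary domain}

We let a finely layered vortex be stretched in one place and compressed in another.

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
After a translation and a dilation we may assume that $\overline B_3\subset D$. We construct $2\pi$-periodic solutions; a uniformly distributed time shift makes them stationary. Set
\[
\lambda=(2+\cos t)^{-1/2},\quad\alpha=\dot\lambda/\lambda,\quad\Sigma=\alpha\operatorname{diag}(1,1,-2),\quad
y=\Big(\frac{x_1-\sin t}\lambda,\ \frac{x_2}\lambda,\ \lambda^2x_3\Big).
\]
By cutting off a vector potential, choose a smooth, time periodic, divergence free field $\bar u$, compactly supported in $D$, such that
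\[
\bar u=(\cos t,0,0)+\Sigma\big(x-(\sin t,0,0)\big)\qquad\text{on }B_3.
\]
Then $(\partial_t+\bar u\cdot\nabla)y=0$ on $B_3$. Take a nonzero radial $\chi\in C_c^\infty(B_{1/3})$ and put
\[
w=\frac{\ep\chi(y)}\lambda(-y_2,y_1,0),\qquad\varphi=y_1^2+y_2^2,\qquad\gamma=\frac{\ep^2\chi(y)^2}{2\lambda^2}.
\]
The field $w$ is supported in $B_2$, and direct differentiation gives
\[
\Div w=0,\qquad w\cdot\nabla\varphi=0,\qquad\partial_tw+\bar u\cdot\nabla w+w\cdot\nabla\bar u=0,\qquad w\cdot\nabla w=-\gamma\nabla\varphi.
\]
With $k=\nu^{-1/4}$, it follows that \eqref{NSE} is solved by
\begin{gather*}
u=\bar u+\sin(k\varphi)\,w,\qquad p=-\frac\gamma{4k}\sin(2k\varphi),\\
f=\partial_t\bar u+\bar u\cdot\nabla\bar u-\frac\gamma2\nabla\varphi-\frac{\sin(2k\varphi)}{4k}\nabla\gamma-\nu\Delta u.
\end{gather*}
Properties (i)--(iii) can be read off from these formulas.

Choose $\psi$ equal to $x_1$ on $B_3$, and fix $h=\ell\n$ with $\ell<1$ and $(h_1,h_2)\ne0$. Every nontrivial integer combination of $\varphi$ and $\varphi(\cdot+h)$ is a nonconstant polynomial in $x$. Hence, as $k\to\infty$, the first and third tensor powers of $\delta_h(\sin(k\varphi)w)$ tend weakly to zero, and the second tends weakly to $\frac12(w\otimes w+w'\otimes w')$. Wherever $w$ or $w'$ is nonzero, $\delta_h\bar u=\ell\Sigma\n$. The term cubic in $\delta_h\bar u$ is $O(\ell^3)$. Using $\operatorname{tr}\Sigma=0$ and $\Sigma w=\alpha w$, we obtain
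\begin{align*}
\lim_{\ell\to0}\lim_{\nu\to0}\frac{S_0(\ell)}\ell&=\E\int\psi\fint_{S^2}\big((\n\cdot\Sigma\n)|w|^2+2(\n\cdot w)(w\cdot\Sigma\n)\big)=\frac23\,\E\int\psi\,\alpha|w|^2,\\
\lim_{\ell\to0}\lim_{\nu\to0}\frac{S_\parallel(\ell)}\ell&=\E\int\psi\fint_{S^2}3(\n\cdot\Sigma\n)(\n\cdot w)^2=\frac25\,\E\int\psi\,\alpha|w|^2.
\end{align*}
Finally, $dx=dy$, $x_1=\sin t+\lambda y_1$ and $\alpha\lambda^{-2}=\frac12\sin t$. Therefore
\[
\E\int\psi\,\alpha|w|^2\,dx=\frac{\ep^2}4\int\chi(y)^2(y_1^2+y_2^2)\,dy.
\]
Multiplying $\psi$ by a suitable constant gives (iv).
\end{proof}

\subsection{Weak anomalous dissipation with a fixed Ornstein-Uhlenbeck force}\label{sec:OU}

Here a random shear mixes the third component of the velocity in a time of order $\nu^{-1/3}$. During that time, a drift of speed $\nu^{1/4}$ carries the small scales many times around the torus.

\emph{The force.} Let $\beta$ be a real and $\tilde\beta$ a complex two-sided Brownian motion, independent of each other. Consider the stationary solution of
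\begin{gather*}
dz_1=-z_1\,dt+d\beta,\qquad dz_2=-z_2\,dt+d\tilde\beta,\qquad\dot z_3=-z_3+\tfrac14z_2,\qquad\dot z_4=-z_4+\tfrac14z_3,\\
\dot\zeta=-\zeta+\tfrac1{64}z_2-\tfrac18z_3+\tfrac14z_4.
\end{gather*}
The transfer function from $d\tilde\beta$ to $\zeta$ is $s^2/(64(s+1)^4)$. Thus $\zeta$ has spectral density proportional to $\xi^4/(1+\xi^2)^4$. With $\gamma_1=\cos x_1$ and $\gamma_2=\gamma_3=\gamma_4=1$, set
\[
Z=\Big(0,\ \re(\zeta e^{ix_1}),\ \sum_{k=1}^4g_k\Big),\qquad g_k=\re(z_k\gamma_ke^{ikx_2}).
\]
The nine real coordinates of $(z_1,\dots,z_4,\zeta)$ multiply orthogonal Stokes eigenfunctions, and the eight that are coupled multiply eigenfunctions of equal norm. The noise acts independently on three of them. The drift is $-L$, where $L$ differs from the identity by a matrix of norm less than $1/2$. Setting $L=A$ on the orthogonal complement, we see that $Z$ has the form \eqref{OU}.

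\emph{The solutions.} Let $U=\nu^{1/4}$ and define
\begin{gather*}
u=\Big(U,\ v,\ \sum_{k=1}^4w_k\Big),\qquad v=\re\big(a(t)e^{i(x_1-Ut)}\big),\qquad w_k=\re\big(\theta_k(t,x_1)e^{ikx_2}\big),\\
a(t)=\int_{-\infty}^te^{-\nu(t-s)}e^{iUs}\zeta(s)\,ds.
\end{gather*}
Here $\theta_k$ is the solution of
\begin{equation}\label{eq:theta}
\big(\partial_t+U\partial_1+ikv-\nu\partial_1^2+\nu k^2\big)\theta_k=z_k\gamma_k
\end{equation}
given by Duhamel's formula from time $-\infty$. Formula \eqref{eq:FK} below shows that it is well defined and that its spatial derivatives have moments of all orders. The pair $(u,Z)$ is stationary and adapted, and it solves \eqref{NSE} classically with $p=0$. In particular $\cE=\nu\E|\nabla u|^2$. The following estimates are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:scalar}
There are $c,C>0$ such that, for all small $\nu$:
\begin{itemize}
\item[(i)] $\E v^2\le C$ and $\E\|\theta_k\|_{L^2}^2\le C\nu^{-6/7}$ for $1\le k\le4$;
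\item[(ii)] $\int_\T\int_\T\big|\E\,\theta_1(x)\overline{\theta_1(x')}\big|\,dx\,dx'\le C\nu^{-1/8}$;
\item[(iii)] $\nu\,\E|\partial_1\theta_1(x)|^2\ge c$ for every $x\in\T$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:wad}]
The bounds on the energy and on the dissipation follow from (i) and (iii). Let $\psi=\cos2x_1$. We compare both $\cE(\psi)$ and the structure functions with the local energy input
\[
I=\E\int\psi\,g_1w_1\,dx.
\]

\emph{Symmetry.} The substitution $\tilde\beta\mapsto e^{i\vartheta}\tilde\beta$ preserves the law of the noise. It translates $v$ and the second component of $Z$ by $\vartheta$ in $x_1$. For $k\ge2$ it maps $(z_k,\theta_k)$ to $e^{i\vartheta}(z_k,\theta_k(\cdot+\vartheta))$. So, after averaging in $x_2$, the correlations of each of $v,w_2,w_3,w_4$ with itself and with its own force are invariant under translation in $x_1$. Different $x_2$-frequencies are orthogonal, and $\psi$ has mean zero. Consequently, only $w_1$ and $g_1$ contribute to the quadratic expressions weighted by $\psi$ or $\partial_1\psi$ below.

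Write $\theta_1=\theta_++\theta_-$, where $\theta_\pm$ has source $\frac12z_1e^{\pm ix_1}$. The same symmetry shows that the law of $(z_1,e^{-ix_1}\theta_+,e^{ix_1}\theta_-)$ is invariant under translation in $x_1$. Thus $\E[z_1\theta_1]$ is a linear combination of $e^{\pm ix_1}$. It is bounded by $1/2$, by \eqref{eq:FK} and the independence of $z_1$ and $a$. Likewise, the function
\[
q(x_1)=\nu\,\E\big(|\partial_1\theta_1|^2+|\theta_1|^2\big)-\cos x_1\,\re\E[z_1\theta_1]
\]
is a linear combination of $1$, $\cos2x_1$ and $\sin2x_1$.

\emph{The dissipation.} The energy balance for \eqref{eq:theta} shows that $q$ has mean zero. By (iii), $q(\pi/2)\ge c$. Hence
\begin{equation}\label{eq:gap}
\cE(\psi)-I=2\pi^2\int_\T q(x_1)\cos2x_1\,dx_1=-2\pi^3q(\pi/2)\le-c.
\end{equation}

\emph{The structure functions.} Let $\ell$ be small and $\phi\in\cM_\ell$. Since $p=0$, $u_1=U$ and $\psi$ depends only on $x_1$, identity \eqref{eq:withp} reduces to
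\[
2\Lambda[\phi]=U\,\E\int\partial_1\psi\;u\cdot(\phi*u)\,dx+\cA_\phi(Z)+O\big(\nu\E\|u\|_{L^2}^2\big).
\]
Let $\phi$ approach the normalized indicator of $B_\ell$, so that $\int\phi\,dh_2\,dh_3\le C/\ell$. By (ii), the first term is $O(U\ell^{-1}\nu^{-1/8})=O(\nu^{1/8}/\ell)$. The correlation $\E[g_1(x)w_1(x')]$ is a trigonometric polynomial of bounded degree with bounded coefficients, so $\cA_\phi(Z)=2I+O(\ell)$. By (i) and Lemma \ref{lem:cover}, the last term and $\nu V_0'(\ell)/\ell$ are $O(\nu^{1/7}/\ell^2)$. Now \eqref{eq:ball} gives
\begin{equation}\label{eq:SI}
\left|\frac{S_\bullet(\ell)}\ell+c_\bullet I\right|\le C\big(\ell+\nu^{1/8}\ell^{-2}\big)
\end{equation}
for $\bullet=0$.

For this flow $\partial_i\partial_j(u_iu_j)=0$, so $\varpi=0$ in Lemma \ref{lem:kin}. The other term on the right of \eqref{eq:kin} is $U^3\int\Phi*\partial_1^3\psi=0$. Thus $\ell^4S_\parallel(\ell)=3\int_0^\ell s^3S_0(s)\,ds$, and \eqref{eq:SI} follows for $S_\parallel$ as well. Combining \eqref{eq:gap} and \eqref{eq:SI} proves the theorem.
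\end{proof}

\appendix
\section{Estimates for the OU driven solutions}\label{app}

We prove Lemma \ref{lem:scalar}. We write $x$ for $x_1$ and work at time $0$. For a bounded, compactly supported $\varphi:[0,\infty)\to\mathbb C$, define the centered Gaussian variable
\[
\cX[\varphi]=\re\int_0^\infty a(-s)\varphi(s)\,ds.
\]
The process $a$ is circularly symmetric. From the spectral density of $\zeta$ we get, for a constant $c_*>0$,
\[
\Var\cX[\varphi]=\int_\R|\hat\varphi(\xi)|^2\mu(\xi)\,d\xi,\qquad\mu(\xi)=\frac{c_*(\xi-U)^4}{(\nu^2+\xi^2)(1+(\xi-U)^2)^4},
\]
where $\hat\varphi(\xi)=\int e^{-i\xi s}\varphi(s)\,ds$. Since $U^4=\nu$,
\begin{equation}\label{eq:mu}
\mu(\xi)\le C\Big(\frac\nu{\nu^2+\xi^2}+\frac1{1+\xi^2}\Big)\ \text{ on }\R,\qquad\mu(\xi)\ge\frac{c\,\nu}{\nu^2+\xi^2}\ \text{ for }|\xi|\le U/2.
\end{equation}
In particular $\E v^2=\int\mu\le C$. Let $\sinc s=s^{-1}\sin s$. The Cauchy-Schwarz inequality on $[-\lambda,\lambda]$ gives
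\begin{equation}\label{eq:varlow}
\Var\cX[\varphi]\ge c\,\frac\nu\lambda\,\Big|\int\sinc(\lambda s)\,\varphi(s)\,ds\Big|^2\qquad(\nu\le\lambda\le U/2).
\end{equation}

Let $H_{k,\tau}$ be the value at time $0$ of the solution of the homogeneous version of \eqref{eq:theta} with datum $\gamma_k$ at time $-\tau$. Let $b$ be an auxiliary Brownian motion with $\Var b_s=2\nu s$, and denote expectation in $b$ by $\E_b$. The Duhamel and Feynman-Kac formulas give
\begin{equation}\label{eq:FK}
\begin{gathered}
\theta_k=\int_0^\infty z_k(-\tau)H_{k,\tau}\,d\tau,\\
H_{k,\tau}(x)=e^{-\nu k^2\tau}\,\E_b\Big[\gamma_k(x-U\tau+b_\tau)\exp\big(-ik\cX[\mathbf 1_{[0,\tau]}e^{i(x+b)}]\big)\Big].
\end{gathered}
\end{equation}
Note that $|H_{k,\tau}|\le1$. We write $H_\tau=H_{1,\tau}$, $\tau_0=\nu^{-3/7}$ and $\tau_1=\nu^{-13/14}$.

\begin{proof}[Proof of Lemma \ref{lem:scalar}(i)]
Put $e(\tau)=\E\big[(1+|z_k(-\tau)|^2)\|H_{k,\tau}\|_{L^2}^2\big]$, so that $e\le C$. We claim that
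\begin{equation}\label{eq:decay}
e(\tau)\le C(\tau_0/\tau)^{7/2}\quad(\tau_0\le\tau\le\tau_1),\qquad e(\tau)\le C\nu^{7/4}e^{-2\nu(\tau-\tau_1)}\quad(\tau\ge\tau_1).
\end{equation}
Given this, Minkowski's inequality yields
\[
(\E\|\theta_k\|_{L^2}^2)^{1/2}\le\int_0^\infty e(\tau)^{1/2}\,d\tau\le C(\tau_0+\nu^{-1/8}),
\]
which is (i). The homogeneous equation contracts $L^2$ at rate $\nu$, and $(v,z_k)$ is stationary in time. So the second bound in \eqref{eq:decay} follows from the first at $\tau=\tau_1$.

Let $\tau_0\le\tau\le\tau_1$. For centered, jointly Gaussian real variables $X,Y$,
\[
|\E[Y^2e^{iX}]|=\big|\E Y^2-(\E XY)^2\big|\,e^{-\E X^2/2}\le C\,\E Y^2\,e^{-\E X^2/4}.
\]
Writing $|H_{k,\tau}|^2$ with two independent paths $b,b'$, we deduce
\[
e(\tau)\le C\,\E_{b,b'}\exp\Big(-\tfrac14\Var\cX\big[\mathbf 1_{[0,\tau]}(e^{ib}-e^{ib'})\big]\Big).
\]
Write $b_{\tau s}=\ep W_s$, where $\ep=\sqrt{2\nu\tau}$ and $W$ is a standard Brownian motion on $[0,1]$. Define
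\[
F_1=\int_0^1\sinc(\nu\tau s)\frac{\sin(\ep W_s)}\ep\,ds,\qquad F_2=\int_0^1\sinc(s)\frac{\sin(\ep W_s)}\ep\,ds,
\]
and define $F_1',F_2'$ from $b'$ in the same way. Apply \eqref{eq:varlow} with $\lambda=\nu$ and with $\lambda=1/\tau$, and keep only imaginary parts. The result is
\begin{equation}\label{eq:eF}
e(\tau)\le C\,\E_{b,b'}\exp\big(-c\,\nu\tau^3|F_1-F_1'|^2-c\,\nu^2\tau^4|F_2-F_2'|^2\big).
\end{equation}

The Gaussian vector $\Xi=(\int_0^1W_s\,ds,\int_0^1\sinc(s)W_s\,ds)$ is nondegenerate. Decompose $W=\Xi_1h_1+\Xi_2h_2+\widetilde W$, where $\widetilde W$ is independent of $\Xi$ and $h_1,h_2$ are fixed continuous functions, biorthogonal to $1$ and $\sinc$. For fixed $\widetilde W$, the condition $\ep\|W\|_\infty\le\ep_0$ defines a convex set of values of $\Xi$. On that set,
\[
\partial F_i/\partial\Xi_j=\delta_{ij}+O(\ep_0^2+\nu\tau).
\]
Choose $\ep_0$ to be a small absolute constant, and recall that $\nu\tau\le\nu^{1/14}$. Then $\Xi\mapsto F$ is injective on this set, with Jacobian bounded below. It follows that the law of $F$, restricted to the event $\ep\|W\|_\infty\le\ep_0$, has density at most $C$. The complementary event has probability at most $C\exp(-c\nu^{-1/14})$. So \eqref{eq:eF} gives
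\[
e(\tau)\le C(\nu^3\tau^7)^{-1/2}+C\exp(-c\nu^{-1/14})\le C(\tau_0/\tau)^{7/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scalar}(ii)]
Since $z_1$ is independent of $a$,
\[
\E\,\theta_1(x)\overline{\theta_1(x')}=\frac12\int_0^\infty\!\!\int_0^\infty e^{-|\tau-\tau'|}\,\E\big[H_\tau(x)\overline{H_{\tau'}(x')}\big]\,d\tau\,d\tau'.
\]
Let $j(\tau)=\sup_{\tau'}\iint|\E[H_\tau(x)\overline{H_{\tau'}(x')}]|\,dx\,dx'$. It suffices to bound $\int_0^\infty j$. We always have $j\le Ce^{1/2}\le C$, so \eqref{eq:decay} gives $\int_{\tau_1}^\infty j\le C\nu^{-1/8}$.

For $1\le\tau\le\tau_1$, use \eqref{eq:FK} and \eqref{eq:varlow} with $\lambda=\nu$:
\[
\big|\E[H_\tau(x)\overline{H_{\tau'}(x')}]\big|\le\E_{b,b'}\exp\big(-c|e^{ix}J-e^{ix'}J'|^2\big),\qquad J=\int_0^\tau\sinc(\nu s)e^{ib_s}\,ds,
\]
where $J'$ is defined from $b'$ and $\tau'$. The integral of the exponential over $x\in\T$ is at most $C/|J|$. Moreover, $|J|\ge\tau/4$ unless $\sup_{s\le\tau}|b_s|>1$, an event of probability at most $C\exp(-c\nu^{-1/14})$. Hence $j(\tau)\le C/\tau$, and $\int_0^{\tau_1}j\le C\log(1/\nu)$.
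\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scalar}(iii)]
Insert $z_1(t)=\int_{-\infty}^te^{-(t-s)}d\beta_s$ in \eqref{eq:FK} and apply the It\^o isometry conditionally on $a$. This gives
\begin{equation}\label{eq:ito}
\E|\partial_x\theta_1(x)|^2=\int_0^\infty\E|P_\tau(x)|^2\,d\tau,\qquad P_\tau=\int_0^\tau e^{-s}\,\partial_xH_{\tau-s}\,ds.
\end{equation}
Let $T=\nu^{-1/3}$ and $a_T=T^{-1}\int_0^Ta(-s)\,ds$. If $\varphi$ is supported in $[0,2T]$, then
\begin{equation}\label{eq:freeze}
\E\Big|\cX[\varphi]-\re\Big(a_T\int\varphi\Big)\Big|^2\le CT\|\varphi\|_\infty^2.
\end{equation}
Indeed, the difference is $\cX[\varphi_0]$, where $\varphi_0=\varphi-T^{-1}\mathbf 1_{[0,T]}\int\varphi$ has integral zero. By \eqref{eq:mu} and Plancherel's theorem, its variance is at most
\[
C\|\varphi_0\|_{L^2}^2+C\nu\Big\|\int_0^{\,\cdot}\varphi_0\Big\|_{L^2}^2\le C(T+\nu T^3)\|\varphi\|_\infty^2.
\]

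Put $\sigma=\re(ia_Te^{ix})$ and $\Psi_t=\cX[\mathbf 1_{[0,t]}e^{ix}]$. By \eqref{eq:mu} and \eqref{eq:varlow}, $\sigma$ is a centered Gaussian variable with $c\le\Var\sigma\le C$. Below, $o(1)$ denotes a quantity that tends to zero in mean square as $\nu\to0$, uniformly in $x$ and in $t,\tau\le2T$. All moments of $T\sup_{s\le2T}|b_s|$ are bounded. Applying \eqref{eq:freeze} conditionally on $b$, we get
\[
\cX[\mathbf 1_{[0,t]}e^{i(x+b)}]=\Psi_t+\sigma\int_0^tb_s\,ds+o(1),\qquad
\frac1T\,\partial_x\cX[\mathbf 1_{[0,t]}e^{i(x+b)}]=\frac{\sigma t}T+o(1).
\]
Now differentiate \eqref{eq:FK} in $x$. Since $\int_0^tb_s\,ds$ is Gaussian with variance $2t^3/(3T^3)$,
\[
\frac1T\,\partial_xH_t=-i\,\frac{\sigma t}T\,e^{-\sigma^2t^3/(3T^3)}\cos(x-Ut)\,e^{-i\Psi_t}+o(1).
\]
The $t$-derivative of the factor in front of $e^{-i\Psi_t}$ is $O(U+1/T)$ in mean square. Therefore, for $T\le\tau\le2T$,
\[
\frac{P_\tau}T=-i\,\frac{\sigma\tau}T\,e^{-\sigma^2\tau^3/(3T^3)}\cos(x-U\tau)\,e^{-i\Psi_\tau}\,\Gamma_\tau+o(1),\qquad
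\Gamma_\tau=\int_0^\tau e^{-s}e^{i(\Psi_\tau-\Psi_{\tau-s})}\,ds.
\]
We have $|\Gamma_\tau|\le1$. Since $\Var(\Psi_\tau-\Psi_{\tau-s})\le Cs^2$, we also have $\E|\Gamma_\tau|^2\ge(\E\Gamma_\tau)^2\ge c_1$ for some constant $c_1>0$. Choose $\delta>0$, independent of $\nu$ and $x$, so that $\delta\le|\sigma|\le1/\delta$ with probability at least $1-c_1/2$. This event contributes at least $c_1/2$ to $\E|\Gamma_\tau|^2$. Hence
\[
T^{-2}\,\E|P_\tau(x)|^2\ge c\cos^2(x-U\tau)-o(1)\qquad(T\le\tau\le2T).
\]
Insert this in \eqref{eq:ito}. Since $\nu T^3=1$ and $UT=\nu^{-1/12}\to\infty$,
\[
\nu\,\E|\partial_x\theta_1(x)|^2\ge\frac cT\int_T^{2T}\cos^2(x-U\tau)\,d\tau-o(1)=\frac c2-o(1).\qedhere
\]
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BTW} C. Bardos, E. S. Titi and E. Wiedemann, Onsager's conjecture with physical boundaries and an application to the vanishing viscosity limit, \emph{Comm. Math. Phys.} 370 (2019).

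\bibitem{BLN} T. Barker, M. C. Lopes Filho and H. J. Nussenzveig Lopes, Absence of local anomalous dissipation and local energy balance in 2D incompressible flows away from the boundary, arXiv:2606.04218.

\bibitem{BCPW} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, A sufficient condition for the Kolmogorov 4/5 law for stationary martingale solutions to the 3D Navier-Stokes equations, \emph{Comm. Math. Phys.} 367 (2019).

\bibitem{BD} E. Bru\`e and C. De Lellis, Anomalous dissipation for the forced 3D Navier-Stokes equations, \emph{Comm. Math. Phys.} 400 (2023).

\bibitem{CLM} D. Chamorro, P.-G. Lemari\'e-Rieusset and K. Mayoufi, The role of the pressure in the partial regularity theory for weak solutions of the Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 228 (2018).

\bibitem{CZD} M. Coti Zelati and T. D. Drivas, A stochastic approach to enhanced diffusion, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021).

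\bibitem{DDII} L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, Intermittency and dissipation regularity in turbulence, arXiv:2502.10032.

\bibitem{DM} R. J. DiPerna and A. J. Majda, Oscillations and concentrations in weak solutions of the incompressible fluid equations, \emph{Comm. Math. Phys.} 108 (1987).

\bibitem{Dr1} T. D. Drivas, Self-regularization in turbulence from the Kolmogorov 4/5-law and alignment, \emph{Philos. Trans. Roy. Soc. A} 380 (2022).

\bibitem{Dr2} T. D. Drivas, Mathematical theorems on turbulence, arXiv:2601.09619.

\bibitem{DN} T. D. Drivas and H. Q. Nguyen, Onsager's conjecture and anomalous dissipation on domains with boundary, \emph{SIAM J. Math. Anal.} 50 (2018).

\bibitem{DR} J. Duchon and R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier-Stokes equations, \emph{Nonlinearity} 13 (2000).

\bibitem{Dud} E. Dudley, Necessary and sufficient conditions for Kolmogorov's flux laws on $\T^2$ and $\T^3$, arXiv:2305.05717.

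\bibitem{Ey} G. L. Eyink, Local 4/5-law and energy dissipation anomaly in turbulence, \emph{Nonlinearity} 16 (2003).

\bibitem{Hill} R. J. Hill, Exact second-order structure-function relationships, \emph{J. Fluid Mech.} 468 (2002).

\bibitem{HPZZ} M. Hofmanov\'a, U. Pappalettera, R. Zhu and X. Zhu, Kolmogorov 4/5 law for the forced 3D Navier-Stokes equations, arXiv:2304.14470.

\bibitem{K41} A. N. Kolmogorov, Dissipation of energy in the locally isotropic turbulence, \emph{Dokl. Akad. Nauk SSSR} 32 (1941).

\bibitem{Lun} T. S. Lundgren, Kolmogorov two-thirds law by matched asymptotic expansion, \emph{Phys. Fluids} 14 (2002).

\bibitem{Nov} M. Novack, Scaling laws and exact results in turbulence, \emph{Nonlinearity} 37 (2024); arXiv:2310.01375.

\bibitem{Pap} S. Papathanasiou, Sufficient conditions for local scaling laws for stationary martingale solutions to the 3D Navier-Stokes equations, \emph{Nonlinearity} 34 (2021); arXiv:2007.08838.

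\end{thebibliography}}

\end{document}
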